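\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\epsilon}
\newcommand{\D}{\Delta}
\newcommand{\rh}{\rightharpoonup}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title[The Clifford correspondence]
{A short proof of the Clifford correspondence for cocentral extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Burciu's theorem that the Clifford correspondence holds for cocentral extensions of semisimple Hopf algebras. An irreducible module over a normal Hopf subalgebra determines an idempotent in the dual of the quotient, and the correspondence holds exactly when this idempotent is central in the dual of the whole Hopf algebra.
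\end{abstract}

\maketitle

\section*{Introduction}

Clifford \cite{Cl} showed that the irreducible representations of a group lying over a given irreducible representation of a normal subgroup are induced from its inertia group. This result was extended to graded rings by Dade \cite{Da} and to Hopf Galois extensions by Schneider \cite{Sch}. Rieffel \cite{Ri} and Witherspoon \cite{Wi} treated normal subrings of semisimple algebras, where a stabilizer is only required to be a subalgebra.

Let $B$ be a normal Hopf subalgebra of a semisimple Hopf algebra $A$, with quotient $H$, and let $M$ be an irreducible $B$-module. Burciu \cite{Bu} attached to $M$ a Hopf subalgebra $Z\supset B$, its stabilizer. He proved that induction from $Z$ gives a bijection on irreducible modules containing $M$ if and only if $Z$ is a stabilizer in the sense of \cite{Wi}. His main result is that this always happens when the extension
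$$k\longrightarrow B\longrightarrow A\stackrel{\pi}{\longrightarrow} H\longrightarrow k$$
is cocentral, that is, when $H^*$ lies in the center of $A^*$. His proof combines the coset decomposition and the induction and restriction formulae of \cite{coset} with Witherspoon's correspondence and the theory of strongly graded algebras. The irreducible modules of a cocentral extension can also be described through equivariantization \cite{Na, BN}, which first requires constructing a group action on the category of $B$-modules.

The proof given here needs none of these tools, nor the fact that $H$ is a group algebra. If $e\in B$ is the central primitive idempotent of $M$, we find an idempotent $u\in H^*$ such that
$$eae=a_1u(a_2)\,e\qquad\text{for all } a\in A.$$
The stabilizer is the largest subcoalgebra on which $u=\eps$, and the correspondence amounts to the equality $eAe=Ze$. In a cocentral extension $u$ is central in $A^*$, so it restricts to $\eps$ or to $0$ on each simple subcoalgebra, and the equality follows.

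Several ingredients are known. The action on the center of $B$ that defines $u$ is the Miyashita--Ulbrich action \cite{DT}; for normal quantum subgroups it appears in \cite[Section 5]{DKSS}. In the language of quantum permutation groups $u$ is a diagonal entry of the magic matrix of this action, and McCarthy \cite[Section 3]{Mc} has studied the centrality of such entries in connection with stabilizers. The condition $eAe=Ze$ is a form of Rieffel's condition on a stability subring (see \cite[Lemma 4.1]{Wi}). Our contribution is to compute $eAe$ from $u$. This yields the short proof, and also the criterion of Theorem \ref{crit}, which seems to be new.

Section \ref{normal} constructs $u$. Section \ref{stab} describes the stabilizer and proves Burciu's comparison with \cite{Wi}. Section \ref{ext} contains the cocentral theorem, the criterion, and the case of a quotient group algebra. Section \ref{ex} applies the criterion to the counterexample of \cite{Bu}. The whole proof of the cocentral theorem consists of Lemma \ref{key}, Propositions \ref{Z} and \ref{corner}, and Theorem \ref{coc}.

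We write $|V|$ for the dimension of $V$, $S$ for the antipode and $\D(a)=a_1\ot a_2$ for the comultiplication. For $f\in A^*$ we put $f\rh a=a_1f(a_2)$. Modules are left modules unless stated otherwise, and \cite{Mo} is our reference for Hopf algebras.

\section{Normal Hopf subalgebras}\label{normal}

Let $k$ be an algebraically closed field of characteristic zero and $A$ a finite dimensional semisimple Hopf algebra over $k$. We use the theorem of Larson and Radford \cite{LR} that a finite dimensional Hopf algebra over $k$ is semisimple if and only if it is cosemisimple. It shows that $A^*$ and all Hopf subalgebras of $A$ are semisimple, and that $A$ is the direct sum of its simple subcoalgebras. Each simple subcoalgebra $C$ is the coefficient space of a simple right $A$-comodule $W$, which is a simple $A^*$-module via $fw=w_0f(w_1)$. An element $f\in A^*$ acts on $W$ as the scalar $\lambda$ if and only if $f=\lambda\eps$ on $C$.

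Let $B$ be a normal Hopf subalgebra of $A$, so that $a_1bS(a_2)$ and $S(a_1)ba_2$ belong to $B$ for $a\in A$ and $b\in B$. The quotient Hopf algebra is $H=A/B^+A$, where $B^+=B\cap\ker\eps$. Thus
$$H^*=\{f\in A^*\mid f(ba)=\eps(b)f(a)\text{ for all } a\in A,\ b\in B\}.$$
We fix an irreducible $B$-module $M$, with character $\al$ and central primitive idempotent $e\in B$.

\begin{lemma}\label{key}
There is an idempotent $u\in H^*$ such that, for all $a\in A$,
\begin{align}
S(a_1)ea_2\,e&=u(a)e,\label{defu}\\
eae&=(u\rh a)e.\label{eae}
\end{align}
\end{lemma}

\begin{proof}
Put $\varphi(a)=S(a_1)ea_2\in B$. Since $e$ is central in $B$ and $B$ is normal, for $b\in B$ we have
$$b\varphi(a)=S(a_1)\bigl(a_2bS(a_3)\bigr)ea_4=S(a_1)e\bigl(a_2bS(a_3)\bigr)a_4=\varphi(a)b.$$
So $\varphi(a)e$ is central in the matrix algebra $Be$, and \eqref{defu} defines a functional $u\in A^*$. The definition of $\varphi$ gives
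$$\varphi(ba)=\eps(b)\varphi(a),\qquad \varphi(a_1)\varphi(a_2)=\varphi(a),\qquad ea=a_1\varphi(a_2).$$
Multiplied by $e$ on the right, these identities say that $u\in H^*$, that $u^2=u$, and that \eqref{eae} holds.
\end{proof}

\begin{rem}
For a normal subgroup of a finite group $G$, the functional $u$ is the characteristic function of the inertia group of $\al$. Formula \eqref{eae} then says that $ege$ is $ge$ or $0$ according as $g\in G$ fixes $\al$ or not.
\end{rem}

\section{Stabilizers and induction}\label{stab}

\subsection{The stabilizer}
Let $C$ be a simple subcoalgebra of $A$, with simple comodule $W$ and character $d\in C$. The conjugate of $M$ by $d$, introduced in \cite{coset}, is the space $W\ot M$ with the $B$-action
$$b(w\ot m)=w_0\ot \bigl(S(w_1)bw_2\bigr)m.$$
Its character is denoted by ${}^d\al$. As in \cite{Bu}, the \emph{stabilizer} $Z$ of $\al$ is the sum of those $C$ for which ${}^d\al=\eps(d)\al$, that is, for which $W\ot M$ is a direct sum of copies of $M$.

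\begin{prop}\label{Z}
For a subcoalgebra $C$ of $A$ the following are equivalent:
\begin{enumerate}
\item $C\subset Z$;
\item $u=\eps$ on $C$;
\item $ece=ce$ for all $c\in C$.
\end{enumerate}
Moreover, $Z$ is a Hopf subalgebra containing $B$, and $e$ is central in $Z$.
\end{prop}

\begin{proof}
By \eqref{defu} we have $e(w\ot m)=uw\ot m$. Hence $W\ot M$ is a sum of copies of $M$ exactly when $u$ acts on $W$ as the identity. This proves the equivalence of (1) and (2) for simple $C$, and so for all $C$. Formula \eqref{eae} shows that (2) implies (3). If (3) holds, then $u(c)e=S(c_1)ec_2e=S(c_1)c_2e=\eps(c)e$, which is (2).

Thus $Z$ is the largest subcoalgebra inside the subalgebra $\{a\mid eae=ae\}$. Both $B$ and $ZZ$ are subcoalgebras inside this subalgebra, so they lie in $Z$. Therefore $Z$ is a finite dimensional subbialgebra of $A$, hence a Hopf subalgebra. By (3), $eV$ is a submodule of every $Z$-module $V$. So $e$ acts as $0$ or $1$ on each simple $Z$-module, and it is central because $Z$ is semisimple.
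\end{proof}

\subsection{The Clifford correspondence}
Following \cite{Bu}, the \emph{Clifford correspondence holds for $\al$} if $V\mapsto A\ot_ZV$ is a bijection from the isomorphism classes of simple $Z$-modules containing $M$ onto those of simple $A$-modules containing $M$. Note that a module $V$ contains $M$ if and only if $eV\ne0$.

\begin{prop}\label{corner}
The Clifford correspondence holds for $\al$ if and only if $eAe=Ze$.
\end{prop}

\begin{proof}
Since $e$ is central in $Z$, the simple $Z$-modules containing $M$ are the simple modules $V_1,\dots,V_r$ of the semisimple algebra $Ze$. Put $n_i=|V_i|$ and $N_i=A\ot_ZV_i$. Each $N_i$ is nonzero, as $Z$ is a direct summand of the right $Z$-module $A$. Inducing the decomposition $Ze\cong\bigoplus_iV_i^{n_i}$ gives $Ae\cong\bigoplus_iN_i^{n_i}$.

Because $\Hom_A(Ae,N)\cong eN$, the simple $A$-modules containing $M$ are exactly the constituents of the $N_i$. So the correspondence holds if and only if $|\Hom_A(N_i,N_j)|=\delta_{ij}$ for all $i,j$. This is the case of equality in
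$$|eAe|=|\End_A(Ae)|=\sum_{i,j}n_in_j\,|\Hom_A(N_i,N_j)|\ \ge\ \sum_in_i^2=|Ze|.$$
Since $Ze\subset eAe$, the proposition follows.
\end{proof}

\subsection{Stabilizers for normal subrings}
In \cite[Sections 3 and 4]{Wi}, $B$ is called a normal subring of an algebra $T$ if $(I\cap B)T=T(I\cap B)$ for every ideal $I$ of $T$.\footnote{The arXiv version of \cite{Bu} recalls this definition with arbitrary ideals of $B$ in place of the ideals $I\cap B$. That condition already fails for the alternating subgroup of $\mathbb S_3$, so we use the original definition.} A stabilizer of $M$ in that paper is a semisimple algebra $T$ with $B\subset T\subset A$ such that $B$ is a normal subring of $T$ and $T\ot_BM$ is the $M$-isotypic component of the $B$-module $A\ot_BM$.

\begin{thm}[Burciu]\label{with}
The Clifford correspondence holds for $\al$ if and only if $Z$ is a stabilizer of $M$ in the sense of \cite{Wi}.
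\end{thm}

\begin{proof}
Let $I$ be an ideal of $Z$ and $J=I\cap B$. For $x\in J$ and $z\in Z$ we have $zx=(z_1xS(z_2))z_3\in JZ$ and $xz=z_1(S(z_2)xz_3)\in ZJ$. So $B$ is always a normal subring of $Z$. The remaining condition is $Z\ot_BM=e(A\ot_BM)$. It is unchanged if $M$ is replaced by $Be\cong M^{\al(1)}$, and then it reads $Ze=eAe$. Now apply Proposition \ref{corner}.
\end{proof}

\section{Cocentral and general extensions}\label{ext}

\subsection{Cocentral extensions}

\begin{thm}\label{coc}
If $u$ is central in $A^*$, then the Clifford correspondence holds for $\al$. In particular, in a cocentral extension it holds for every irreducible $B$-module.
\end{thm}

\begin{proof}
A central idempotent of $A^*$ acts on each simple $A^*$-module as $1$ or $0$. So on each simple subcoalgebra $C$ either $u=\eps$ or $u=0$. In the first case $eCe\subset Ze$ by Proposition \ref{Z}. In the second case $eCe=0$ by \eqref{eae}. Summing over $C$ gives $eAe=Ze$, and Proposition \ref{corner} applies. In a cocentral extension $u$ is central because $u\in H^*$.
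\end{proof}

\subsection{The converse}
We return to an arbitrary extension and put $L=u\rh A$. Then $\D(L)\subset A\ot L$. We also have $Z\subset L$ by Proposition \ref{Z}, and $eAe=Le$ by \eqref{eae}.

\begin{thm}\label{crit}
The following are equivalent:
\begin{enumerate}
\item the Clifford correspondence holds for $\al$;
\item $L=Z$;
\item $L$ is a Hopf subalgebra of $A$;
\item $u$ is central in $A^*$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1), so that $Le=Ze$. Then $I=\{b\in B\mid Lb\subset Z\}$ is a right ideal of $B$ containing $e$. For $x\in L$ and $b\in I$,
$$b_1\ot xb_2=(S(x_1)\ot1)\,\D(x_2b)\in A\ot Z,$$
so $\D(I)\subset B\ot I$. Since $e=e_1\eps(e_2)$ is nonzero, some $b\in I$ has $\eps(b)=1$. Then $1=b_2S^{-1}(b_1)\in I$, which gives (2).

Proposition \ref{Z} shows that (2) implies (3). Conversely, $u=\eps$ on $L$, because $u(u\rh a)=u^2(a)=u(a)=\eps(u\rh a)$. So if $L$ is a subcoalgebra, then $L\subset Z$ by the same proposition.

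Assume (2). If a simple subcoalgebra $C$ is not contained in $Z$, then $u\rh C\subset C\cap Z=0$, so $u=0$ on $C$. On the other simple subcoalgebras $u=\eps$. Hence $u$ acts as a scalar on every simple module of the semisimple algebra $A^*$, which gives (4). Finally, (4) implies (1) by Theorem \ref{coc}.
\end{proof}

\subsection{Quotients that are group algebras}
The remaining criteria of \cite{Bu} are a special case of Theorem \ref{crit}. Suppose that $H=kF$ for a finite group $F$. Then $A$ is strongly graded by the subspaces
$$A_x=\{a\in A\mid a_1\ot\pi(a_2)=a\ot x\},\qquad x\in F,$$
with $A_1=B$, and each $A_x\ot_BM$ is a simple $B$-module (see \cite{Da, Sch}). Let $F_\al$ be the set of $x\in F$ with $A_x\ot_BM\cong M$, and put $T=\bigoplus_{x\in F_\al}A_x$.

\begin{cor}[Burciu]\label{group}
One has $Z\subset T$. The Clifford correspondence holds for $\al$ if and only if $Z=T$, and also if and only if $T$ is a Hopf subalgebra of $A$.
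\end{cor}

\begin{proof}
Regard $u\in H^*$ as a function on $F$ with values $0$ and $1$. For $a\in A_x$ we have $u\rh a=u(x)a$. By \eqref{eae}, $e$ acts on $A_x\ot_BM$ as the scalar $u(x)$. So $u$ is the characteristic function of $F_\al$, and $L=T$.
\end{proof}

\section{Burciu's counterexample}\label{ex}

The example of \cite[Section 4]{Bu} shows that $u$ need not be central. Write $\mathbb S_4=FG$, where $F$ is the subgroup fixing $4$ and $G$ is generated by $g=(1234)$. For $r\in G$ and $x\in F$ define $r\rhd x\in F$ and $r\lhd x\in G$ by $rx=(r\rhd x)(r\lhd x)$. The Hopf algebra $A=k^G\#kF$ has basis $\{p_rx\}$, with
$$(p_rx)(p_sy)=\delta_{r\lhd x,\,s}\;p_rxy,\qquad \D(p_hx)=\sum_{rs=h}p_r(s\rhd x)\ot p_sx.$$
Take $B=k^G$ and $e=p_g$. Then $H=kF$ and $\pi(p_rx)=\delta_{r,1}x$. By \eqref{eae}, $u(x)=1$ exactly when $g\lhd x=g$, that is, when $gxg^{-1}\in F$.

Let $t=(12)$. Since $gtg^{-1}=(23)\in F$, we have $u(t)=1$ and $g\rhd t=(23)$. Since $g(23)g^{-1}=(34)\notin F$, we have $u(g\rhd t)=0$. For $a=p_gt$ it follows that
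$$a_1u(a_2)=u(t)a=a,\qquad u(a_1)a_2=u(g\rhd t)a=0.$$
Thus $u$ is not central in $A^*$, and by Theorem \ref{crit} the Clifford correspondence fails for the character $g$ of $k^G$.

\end{document}
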